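# A short proof of Xu's irreducibility theorem for conformal oscillator representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that two families of modules over $\mathfrak o(N+2,\mathbb C)$, built from conformal vector fields on $\mathbb C^N$, are irreducible. His proof rests on the Luo–Xu theory of oscillator harmonics. We derive the whole theorem from three identities in the Weyl algebra, treating even and odd $N$ together and quoting no result from representation theory. In a separate section we determine exactly when these modules are irreducible.

## 1. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. Fix $n\ge1$, $N\in\{2n,2n+1\}$ and $c\in\mathbb C$. Let $P$ be the complex polynomial ring in $x_1,\dots,x_n,y_1,\dots,y_n$, with one more variable $x_0$ if $N$ is odd. The letters $z,w$ range over these $N$ variables. Put $\bar x_i=y_i$ and $\bar y_i=x_i$ for $i\geq 1$, and $\bar x_0=x_0$.

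Let $W$ be the Weyl algebra, generated by all $z$ and $\partial_z$. In $W$ set

$$
\eta=\tfrac12\sum_z z\bar z,\qquad \Delta=\sum_z\partial_z\partial_{\bar z},\qquad D=\sum_z z\partial_z,\qquad E=D+c .
$$

The conformal representation $\pi_c$ of [X1, XZ] maps $\mathfrak o(N+2,\mathbb C)$ onto the span $\mathfrak g$ of

$$
\partial_z,\qquad E,\qquad L_{zw}=z\partial_{\bar w}-w\partial_{\bar z},\qquad J_z=zE-\eta\partial_{\bar z}. \tag{1}
$$

Up to sign, these are the operators (1.5)–(1.7) and (1.13)–(1.14) of [X1]. (In the first formula of (1.5) there, $y_j\partial_{x_i}$ is a misprint for $y_j\partial_{y_i}$.) The standard Cartan subalgebra is spanned by $E$ and the operators $H_i=x_i\partial_{x_i}-y_i\partial_{y_i}$, $1\le i\le n$.

Every $W$-module is a $\mathfrak g$-module. We consider two families.

* **Exponential modules.** These are the spaces $Pe^\ell$, where $\ell=\sum a_ix_i+\sum b_iy_i$ is a linear form. Put $\kappa=a_0^2+2\sum_{i=1}^na_ib_i$, with $a_0=0$ if $N$ is even.

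* **Swapped modules.** Let $U$ be a nonempty set of variables with $U\cap\bar U=\emptyset$. Then $F_U$ is the space $P$, on which $W$ acts through the automorphism that sends $u\mapsto\partial_u$ and $\partial_u\mapsto-u$ for $u\in U$ and fixes the other generators. Xu's representation $\pi_c^{n_1,n_2}$, for $1\le n_1\le n_2\le n$, is the case $U=\{x_1,\dots,x_{n_1},y_{n_2+1},\dots,y_n\}$.

**Theorem 1** (Xu [X1, Theorems 1 and 2]).

(a) *If $\kappa\ne0$, then $Pe^\ell$ is an irreducible $\mathfrak g$-module for every $c\in\mathbb C$.*

(b) *If $c\notin\frac12\mathbb Z$, then $F_U$ is an infinite-dimensional irreducible weight $\mathfrak g$-module with finite-dimensional weight spaces.*

### Previous work

Xu treats even and odd $N$ separately. He proves (a) by induction on degree, solving a linear system at each step.

The difficult part is (b). There he imports from Luo and Xu [LX2] the irreducibility of the swapped harmonic spaces under $\mathfrak o(N)$, together with the decomposition of graded pieces of $F_U$ into such spaces. He also uses the $\mathfrak{sl}(n)$ highest-weight analysis of [LX1]. Several further inductions, using case-by-case formulas for the swapped operators, complete the proof. These modules are also treated in the book [X2]. We know of no other approach to the theorem in the literature. For analogous $\mathfrak{sl}(n+1)$-modules, see [GN].

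### What is new

Section 2 is a complete proof of Theorem 1. It shows that every nonzero $\mathfrak g$-submodule contains a nonzero $W$-submodule. It uses no harmonic decomposition, no irreducibility result for a subalgebra and no highest-weight theory. The identities are proved once in $W$, so the swapped forms of $L_{zw}$ and $J_z$ never have to be computed, apart from the diagonal operators $H_i$.

The same proof gives (b) under the weaker hypothesis $c\notin\mathbb Z\cup\Sigma$, where

$$
\Sigma=\{N/2-k : k=1,2,3,\dots\}.
$$

Section 3, which is not needed for Theorem 1, shows that this hypothesis is sharp apart from one case. It also settles the case $\kappa=0$.

Two ingredients have precedents. Recovering a Weyl algebra action from a Lie algebra action is a familiar method for tensor modules over Lie algebras of vector fields; see for example [HL]. Identity (5) below is a relative of the formula for $\sum_zJ_z\bar z$ in [XZ, Lemma 2.5] and [X1, (2.51)], and of the quadratic relation among the second-order operators on the isotropic cone in [KM].

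## 2. Proof of Theorem 1

The $W$-module $P$ is simple: any nonzero polynomial can be differentiated to a nonzero constant, which generates $P$. The modules $Pe^\ell$ and $F_U$ are twists of $P$ by automorphisms of $W$, so they are simple $W$-modules too.

### Three identities

All products below are taken in $W$. The Leibniz rule gives

$$
Ez=z(E+1),\qquad E\partial_z=\partial_z(E-1),\qquad \partial_{\bar z}\eta^k=\eta^k\partial_{\bar z}+k\eta^{k-1}z. \tag{2}
$$

**Lemma 2.** *Put $Q=\sum_zJ_{\bar z}J_z$. For every variable $z$ and every $k\in\mathbb N$,*

$$
z\Delta=\sum_wL_{zw}\partial_w+D\partial_{\bar z}, \tag{3}
$$

$$
z(E+1)=J_z+\partial_{\bar z}\eta, \tag{4}
$$

$$
Q\eta^k=\eta^{k+1}\big((2c+2k+2-N)(E+k)+\eta\Delta\big). \tag{5}
$$

*Proof.* Identities (3) and (4) are immediate from (1) and (2). Expanding the four terms of $(\bar zE-\eta\partial_z)(zE-\eta\partial_{\bar z})$ and summing over $z$ gives

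$$
\begin{aligned}
Q&=2\eta(E+1)E-\eta D(E+1)-\eta(D+N)E+\eta(D+\eta\Delta)\\
&=\eta\big((2c+2-N)E+\eta\Delta\big).
\end{aligned}
$$

This is (5) for $k=0$. By (2),

$$
J_z\eta^k=\eta^k\big(z(E+k)-\eta\partial_{\bar z}\big). \tag{6}
$$

So moving $J_z$ past $\eta^k$ replaces $c$ by $c+k$, and (5) follows for all $k$. ∎

### Proof of (a)

Let $S\subseteq Pe^\ell$ be a nonzero $\mathfrak g$-submodule. It is stable under every $\partial_z$, hence under $\Delta$. The operator $\Delta-\kappa$ lowers the degree of the polynomial factor, so it is locally nilpotent. Since $\kappa\neq0$, a terminating geometric series inverts $\Delta$ on $S$, and thus $\Delta S=S$. By (3),

$$
zS=z\Delta S\subseteq S .
$$

So $S$ is a $W$-submodule, and $S=Pe^\ell$. ∎

### Proof of (b)

**Proposition 3.** *Let $M$ be a simple $W$-module on which $\Delta$ is locally nilpotent and $E$ is diagonalizable with no eigenvalue in $-\mathbb N$. If $c\notin\Sigma$, then $M$ is an irreducible $\mathfrak g$-module.*

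*Proof.* Let $S$ be a nonzero $\mathfrak g$-submodule, and put

$$
T=\{v\in M:\ \eta^kv\in S\text{ for all }k\in\mathbb N\}\subseteq S .
$$

It suffices to show that $T$ is a nonzero $W$-submodule.

*$T$ is nonzero.* Apply $\Delta$ repeatedly to an $E$-eigenvector in $S$, and let $v$ be the last nonzero vector obtained. Then $v\in S$, $\Delta v=0$, and $Ev=\mu v$ for some $\mu$. By (5),

$$
Q\eta^kv=(2c+2k+2-N)(\mu+k)\,\eta^{k+1}v .
$$

The scalar is nonzero by hypothesis, and $QS\subseteq S$. By induction on $k$, we get $v\in T$.

*$T$ is a $W$-submodule.* Since $\eta^kE=(E-2k)\eta^k$, the space $T$ is $E$-stable, so it is spanned by eigenvectors. Let $v\in T$ satisfy $Ev=\mu v$. Applying (4) to $\eta^kv$ gives

$$
(\mu+2k+1)\,\eta^kzv=J_z\eta^kv+\partial_{\bar z}\eta^{k+1}v\in S .
$$

The scalar is nonzero, so $zv\in T$. Then $\eta^k\partial_{\bar z}v=\partial_{\bar z}\eta^kv-k\eta^{k-1}zv\in S$ by (2), so $\partial_{\bar z}v\in T$. ∎

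We apply this to $F_U$. Each term $\partial_z\partial_{\bar z}$ of $\Delta$ lowers the total degree in the variables outside $U$, because $z$ and $\bar z$ are not both in $U$. So $\Delta$ is locally nilpotent.

On a monomial with exponents $\alpha_z$, the element $z\partial_z$ acts by $\alpha_z$ if $z\notin U$, and by $-\alpha_z-1$ if $z\in U$. So the monomials form an infinite basis of weight vectors, and $E$ acts on them by

$$
c-|U|+\sum_{z\notin U}\alpha_z-\sum_{z\in U}\alpha_z\ \in\ c+\mathbb Z. \tag{7}
$$

By Proposition 3, $F_U$ is irreducible whenever $c\notin\mathbb Z\cup\Sigma$, and in particular whenever $c\notin\frac12\mathbb Z$.

Finally, if $x_i$ or $y_i$ lies in $U$, then $H_i$ acts by $\pm(\alpha_{x_i}+\alpha_{y_i}+1)$. So the weight of a monomial bounds $\alpha_z$ for all $z\in U$, and then (7) bounds the remaining exponents. Hence the weight spaces are finite-dimensional. This completes the proof of Theorem 1. ∎

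## 3. Complement: the exact range of irreducibility

**Theorem 4.**

(i) *$F_U$ is irreducible if and only if either $c\notin\mathbb Z\cup\Sigma$, or $N=2n$ and $|U|=c=n$.*

(ii) *If $\kappa=0$ and $\ell\ne0$, then $Pe^\ell$ is irreducible if and only if $c\notin\Sigma$.*

(iii) *$P$ is irreducible if and only if $c\notin(-\mathbb N)\cup\Sigma$.*

In Xu's notation, $|U|=n$ means $n_1=n_2$. We have not found (i) or (ii) in the literature. Part (iii) is dual to the known criterion for scalar generalized Verma modules (see [He]) and is included for completeness. The criterion for $P$ stated in the arXiv version of [XZ], and quoted in [X1], omits $\Sigma$. This omission does not affect Theorem 1.

*Proof.* Proposition 3 gives irreducibility in (iii), and in (i) when $c\notin\mathbb Z\cup\Sigma$. Four steps remain.

**Step 1. All the modules in (i)–(iii) are reducible if $c\in\Sigma$.**

This is the classical conformal covariance of powers of the Laplacian; compare [LS]. From $[\Delta,z]=2\partial_{\bar z}$, $[\Delta,E]=2\Delta$ and $[\Delta,\eta]=2D+N$ we get

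$$
[\Delta,J_z]=2z\Delta+(2c+2-N)\partial_{\bar z}.
$$

By induction on $k\geq 1$,

$$
\Delta^kJ_z=(J_z+2kz)\Delta^k+k(2c+2k-N)\,\partial_{\bar z}\Delta^{k-1}.
$$

So for $c=N/2-k$, the kernel of $\Delta^k$ is stable under each $J_z$. It is also stable under $E$, and under $\partial_z$ and $L_{zw}$, which commute with $\Delta$.

The kernel is nonzero because $\Delta$ is locally nilpotent on these modules. If $\Delta^k$ killed the whole module, so would its iterated commutators with the variables. One of these is a nonzero constant, so the kernel is proper.

**Step 2. Reducibility at the stated integer values of $c$.**

Let $c\in\mathbb Z$, let $M$ be $P$ or $F_U$, and let $M_\mu$ be the $\mu$-eigenspace of $E$, for $\mu\in\mathbb Z$. Put

$$
S=\sum_{k\ge0,\ \mu+k\le0}\eta^kM_\mu .
$$

This space is stable under $E$, and under $L_{zw}$, which commutes with $\eta$ and $E$. It is stable under $\partial_z$ by (2). It is stable under $J_z$ by (6), since the term $z(E+k)$ vanishes on $M_\mu$ when $\mu+k=0$.

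If $M=P$ and $c\in-\mathbb N$, then $S$ contains $1$ and is finite-dimensional. This finishes (iii).

Now let $M=F_U$ and fix $u\in U$. By (7), high powers of $u$ lie in $S$, so $S\ne0$. Since $S\cap M_1\subseteq\eta M$, it suffices to find a vector of $M_1$ outside $\eta M$. The element $\eta$ acts on $F_U$ as

$$
q+\sum_{z\in U}\bar z\partial_z,\qquad\text{where } q=\tfrac12\sum_{z\notin U\cup\bar U}z\bar z .
$$

Put $s=1-c+|U|$. There are three cases.

* If $s\le0$, take the monomial $u^{-s}\in M_1$. It is not in $\eta M$, since every element of $\eta M$ vanishes when the variables outside $U$ are set to zero.
* If $s>0$ and $q\ne0$, take the monomial $\bar u^{\,s}\in M_1$. It is not in $\eta M$, since every nonzero element of $\eta M$ has degree at least $2$ in the variables of $q$.
* If $s>0$ and $q=0$, then $N=2n$, $|U|=n$ and $c\le n$. Either $c\in\Sigma$, and Step 1 applies, or $c=n$, which is the exceptional case.

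**Step 3. $F_U$ is irreducible if $N=2n$ and $|U|=c=n$.**

Here $E$ acts as the degree in $\bar U$ minus the degree in $U$, and $\eta$ kills $\mathbb C[\bar U]$. Let $u\in U$. By (1) and (4), for $f$ homogeneous of degree $d$,

$$
J_uf=-d\,\frac{\partial f}{\partial u}\quad\text{if } f\in\mathbb C[U],\qquad\quad
J_{\bar u}f=(d+1)\,\bar uf\quad\text{if } f\in\mathbb C[\bar U].
$$

A nonzero submodule is stable under $E$ and under differentiation in the variables of $\bar U$. So it contains a nonzero homogeneous element of $\mathbb C[U]$. By the first formula it contains $1$, and by the second it contains $\mathbb C[\bar U]$. Each $\partial_u$ acts as multiplication by $-u$, so the submodule is all of $F_U$. This finishes (i).

**Step 4. $Pe^\ell$ is irreducible if $\kappa=0$, $\ell\ne0$ and $c\notin\Sigma$.**

Linear changes of variables that preserve $\eta$ also preserve $\mathfrak g$. By Witt's theorem, they act transitively on the nonzero linear forms with $\kappa=0$. So we may assume $\ell=x$, where we write $x=x_1$ and $y=y_1$.

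Let $Ie^x$ be a nonzero submodule, with $I\subseteq P$. The space $I$ is stable under differentiation, so $1\in I$. Suppose that $I$ contains all polynomials of degree at most $d$. For $z\ne y$,

$$
L_{zy}(fe^x)=(zf+L_{zy}f)\,e^x .
$$

Since $L_{zy}$ preserves degree, $I$ contains every monomial of degree $d+1$ except possibly $y^{d+1}$. Taking $f=\bar zy^d$ with $z\ne x,y$ then gives $z\bar zy^d-y^{d+1}\in I$. Moreover,

$$
J_y(y^de^x)=\Big((c+d)\,y^{d+1}-\tfrac12\sum_{z\ne x,y}z\bar z\,y^d\Big)e^x .
$$

The sum has $N-2$ terms, so $(c+d+1-N/2)\,y^{d+1}\in I$. The scalar is nonzero because $c\notin\Sigma$. By induction on $d$, we get $I=P$. This finishes (ii). ∎
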